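\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tW}{\tilde W}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\DeclareMathOperator{\Adm}{Adm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Shellability of the Admissible Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Schremmer and Yu proved G\"ortz's conjecture that the augmented admissible set $\widehat{\Adm(\mu)^K}$ is dual EL-shellable, for every dominant cocharacter $\mu$ and every parahoric level $K$. We give a short proof of their theorem, in the same generality and for the same edge labelings. It uses only Dyer's shelling of Bruhat intervals and textbook properties of the Bruhat order. The quantum Bruhat graph and acute presentations are replaced by one observation: the bottom element of an interval may be moved to the minimum of its coset under the finite Weyl group.
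\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Local models and their singularities}
The singularities of integral models of Shimura varieties with parahoric level are studied through local models. The special fibre of a local model is a union of affine Schubert varieties, whose cells are indexed by the admissible set $\Adm(\mu)^K$ of Kottwitz and Rapoport \cite{KR}. G\"ortz \cite{Go01} reduced the Cohen--Macaulayness of such a union to a shellability property of the indexing poset. Cohen--Macaulayness was later obtained in increasing generality by geometric means, notably by He \cite{He13}, Haines--Richarz \cite{HR23} and Fakhruddin--Haines--Louren\c co--Richarz \cite{FHLR}.

\subsection{Dual EL-shellability of admissible sets}
The combinatorial problem was solved by He and Yu \cite{HY25} at Iwahori level, and by He, Schremmer and Yu \cite{HSY} in general. These are the only proofs known to us.

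Let $\widehat{\Adm(\mu)^K}$ be the admissible set with a top element $\hat1$ adjoined. Intervals not containing $\hat1$ are covered by a theorem of Dyer \cite{Dy93}, so the problem concerns the intervals $[w,\hat1]$. Both papers treat these through Schremmer's description \cite{Sch24} of the affine Bruhat order by weights in the quantum Bruhat graph. The proof in \cite{HSY} also needs acute presentations, a minimality theorem for the weight function, shortest paths of ``down-up'' type, and a classification of the top two layers of $\Adm(\mu)^K$.

\subsection{Main results}
We prove the theorem without any of these tools.

\begin{alphatheorem}[He--Schremmer--Yu; see Theorem \ref{thm:main}]\label{thmA}
The poset $\widehat{\Adm(\mu)^K}$ is dual EL-shellable for all dominant $\mu$ and all spherical $K$.
\end{alphatheorem}

Theorem \ref{thm:main} contains the precise form \cite[Theorem 2.5]{HSY} of this result, including the statement about partial unions of irreducible components. No result of \cite{HY25} or \cite{HSY} is used in the proof.

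\subsection{Methods and Ingredients}
We keep the labeling of \cite{HSY}. It divides the positive affine roots into two types. An increasing chain from $\hat1$ to $w$ passes through $t^{a(\mu)}$ exactly when all top edges of $[w,t^{a(\mu)}]$ have labels of type II. Such an $a$ is found by maximizing a linear function. The difficulty is to show that there is only one, and this is done as follows.

\begin{enumerate}
\item \textbf{Descent in a coset (Proposition \ref{prop:descent}).} Let $\alpha$ be a finite simple root with $ws_\alpha<w$. If $\alpha$ is the last root of a reflection order, an increasing chain ending at $w$ is still increasing when continued to $ws_\alpha$. We use a different reflection order at each step. In this way the relevant condition on the top edges passes from $w$ to the minimum $u$ of $wW_0$, where $W_0$ is the finite Weyl group.
\item \textbf{Deodhar's lift (Lemma \ref{lem:Deodhar}).} Whether $u\le x$ depends only on $xW_0$. So all the translations $t^{z(\mu)}$ can be replaced by the elements $zt^\mu a^{-1}$, which lie in a single coset $W_0y$. This coset has a least element above $u$, and comparing it with $t^{a(\mu)}$ determines $a$.
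\end{enumerate}

The new point is the reduction from $w$ to $u$. The other ingredients have precedents. Lemma \ref{lem:Deodhar} is a form of Deodhar's lemma \cite{De87}, which \cite{HSY} also applies, inside $W_0$. Reflection orders adapted to a parabolic subgroup occur in \cite{Dy93} and in the work of Williams \cite{Wi07}. He and Lam \cite{HL15} related her posets to admissible sets through elements of the shape $zt^\mu a^{-1}$. For finite Coxeter groups, Jahn and Stump \cite{JS} study how the cone spanned by the cover labels at one end of an interval changes under a simple reflection, and Proposition \ref{prop:descent} is a statement of that kind. Lin, Liu and Sun \cite{LLS} shell a different poset, attached to a finite Weyl group, by a least-facet argument parallel to the last part of (2).

\section{Preliminary}\label{sec:1}

\subsection{Shellability}
A finite poset is \emph{graded} if it has a least and a greatest element and its maximal chains all have the same length. We write $x\gtrdot w$ if $x$ covers $w$, and call such a pair an \emph{edge}. Chains are read from top to bottom. When the edges are labeled by elements of a totally ordered set, a maximal chain of an interval is called \emph{increasing} if its labels weakly increase.

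\begin{definition}[\cite{BW83}]
An edge labeling of a graded poset is a \emph{dual EL-labeling} if each interval has exactly one increasing maximal chain, and this chain lexicographically precedes the other maximal chains of the interval. A poset with such a labeling is \emph{dual EL-shellable}.
\end{definition}

\subsection{The affine Weyl group}
We use the conventions of \cite{HSY}. Let $(\Phi,X^*,\Phi^\vee,X_*,\Delta_0)$ be a reduced based root datum, with Weyl group $W_0$ and half-sum of positive roots $\rho$. Put $\tW=X_*\rtimes W_0$. Admissible sets in general Iwahori--Weyl groups, including those of groups with non-reduced relative root system, are isomorphic to admissible sets in such a $\tW$; see \cite[\S8]{HH17}.

The affine roots are the elements of $\Phi_\aff=\Phi\times\BZ$, and the positive ones form $\Phi_\aff^+=(\Phi^+\times\BZ_{\ge0})\sqcup(\Phi^-\times\BZ_{\ge1})$. We call $\alpha$ the \emph{linear part} of $(\alpha,k)$, and identify $\alpha$ with $(\alpha,0)$. The action of $\tW$ and the reflections are given by
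\[
t^\lambda z(\alpha,k)=\bigl(z(\alpha),\,k-\langle\lambda,z(\alpha)\rangle\bigr),\qquad s_{(\alpha,k)}=s_\alpha t^{k\alpha^\vee}.
\]
The set $\Delta_\aff$ of simple affine roots consists of $\Delta_0$ and the roots $(-\theta,1)$, where $\theta$ runs over the highest roots of the irreducible components of $\Phi$. For $L\subseteq\Delta_\aff$, let $W_L$ be the corresponding parabolic subgroup, $\Phi_L\supseteq\Phi_L^+$ its roots and positive roots, and $\tW^L$ the set of minimal representatives of $\tW/W_L$.

We use the following standard properties of the length $\ell$ and the Bruhat order $\le$, together with their left-handed versions; see \cite[Chapters 2 and 4]{BB}.
\begin{itemize}
\item[(B1)] For $\ta\in\Phi^+_\aff$, the conditions $xs_{\ta}<x$, $\ell(xs_{\ta})<\ell(x)$ and $x(\ta)\notin\Phi_\aff^+$ are equivalent. The elements covered by $x$ are the $xs_{\ta}$ of length $\ell(x)-1$. Inversion and multiplication by elements of length zero preserve the order.
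\item[(B2)] (Lifting property.) If $s$ is a simple reflection and $xs<x$, then
\[
w\le x\iff ws\le x\iff\min(w,ws)\le xs.
\]
\item[(B3)] If $y\in\tW^L$ and $z\in W_L$, then $\ell(yz)=\ell(y)+\ell(z)$ and $y\le yz$. The map $x\mapsto\min(xW_L)$ preserves the order.
\end{itemize}

\subsection{The admissible set}
Fix a dominant $\mu\in X_*$ and a subset $K\subseteq\Delta_\aff$ which is \emph{spherical}, meaning that $W_K$ is finite. Set
\[
\Adm(\mu)^K=\{w\in\tW^K\mid w\le t^{z(\mu)}\text{ for some }z\in W_0\},
\]
and let $\widehat{\Adm(\mu)^K}$ be obtained by adjoining a greatest element $\hat1$. The translations $t^{z(\mu)}$ all have length $\langle\mu,2\rho\rangle$. They lie above the same element $\tau$ of length zero, which is the least element of $\Adm(\mu)^K$.

Let $J=\{\alpha\in\Delta_0\mid\langle\mu,\alpha\rangle=0\}$ and $W^J=W_0\cap\tW^J$, and put
\[
W^{J,K}=\{a\in W^J\mid t^{a(\mu)}\in\tW^K\}.
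\]
The maximal elements of $\Adm(\mu)^K$ are the pairwise distinct translations $t^{a(\mu)}$ with $a\in W^{J,K}$. This is \cite[Proposition 2.1]{HN17}, and it also follows from Lemma \ref{lem:exist} below.

\section{Shellings of the admissible set}\label{sec:2}

\subsection{Reflection orders}
A \emph{reflection order} is a total order $\preceq$ on $\Phi_\aff^+$ in which every root of the form $p\ta+q\tb$, with $\ta\ne\tb$ positive and $p,q>0$, lies strictly between $\ta$ and $\tb$. The reverse of a reflection order is again one. We label an edge $x\gtrdot xs_{\ta}$ of $\tW$ by $\ta\in\Phi^+_\aff$.

\begin{proposition}[{Dyer \cite[Proposition 4.3]{Dy93}}]\label{prop:Dyer}
For every reflection order and all $w\le x$ in $\tW$, these labels form a dual EL-labeling of $[w,x]$.
\end{proposition}

Dyer works with Coxeter groups. The statement carries over to $\tW$ because left multiplication by an element of length zero preserves the order and the labels.

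For $w\le x$, the labels of the top edges of $[w,x]$ form the set
\[
E(w,x)=\{\ta\in\Phi_\aff^+\mid w\le xs_{\ta}\lessdot x\}.
\]
This set is always formed in the whole group $\tW$, and it does not depend on a reflection order. For \emph{every} reflection order and $w<x$, Proposition \ref{prop:Dyer} shows that
\begin{equation}\label{eq:first}
\text{the first label of the increasing chain of $[w,x]$ is }\min E(w,x).
\end{equation}
If $x\notin\tW^K$, then $xs_{\ta}<x$ for some $\ta\in K$. Hence (B2) gives
\begin{equation}\label{eq:K}
w\le x,\quad w\in\tW^K,\quad x\notin\tW^K\quad\Longrightarrow\quad E(w,x)\cap K\ne\emptyset.
\end{equation}

\subsection{Constructing special reflection orders}
One construction provides all the orders we need.

\begin{lemma}\label{lem:order}
Let $L\subseteq\Delta_\aff$ and $v\in X_*\otimes\BR$. Define $g(\alpha,k)=\langle v,\alpha\rangle$ on $\Phi_\aff^+$, and assume that $g\le0$ on $L$. Then some reflection order has the three sets
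\[
\Phi_L^+\ \subseteq\ \Phi_L^+\cup\{g<0\}\ \subseteq\ \{g\le0\}
\]
as initial segments.
\end{lemma}

\begin{proof}
Enumerate $\Delta_\aff$ with the elements of $L$ last. Expand each positive affine root in the simple affine roots of its irreducible component. Roots related by $\tg=p\ta+q\tb$ with $p,q>0$ belong to one component, so their coefficient vectors satisfy the same relation. Scale the coefficient vectors to have sum $1$ and compare them lexicographically. As in \cite[Proposition 5.2.1]{BB}, this gives a reflection order $\preceq_0$, and $\Phi_L^+$ is an initial segment of it.

Let $h(\ta)$ be the sum of the unscaled coefficients of $\ta$ outside $L$. Put $\sigma=-\infty$ on $\Phi_L^+$ and $\sigma=g/h$ elsewhere. Order $\Phi_\aff^+$ by $\sigma$, breaking ties by $\preceq_0$. The three sets in the statement are $\{\sigma=-\infty\}$, $\{\sigma<0\}$ and $\{\sigma\le0\}$, so they are initial segments.

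It remains to check that $\ta\prec\tg\prec\tb$ when $\ta\prec\tb$ and $\tg=p\ta+q\tb$ with $p,q>0$. If $\sigma(\ta)=\sigma(\tb)$, then $\sigma(\tg)$ has the same value and $\preceq_0$ decides. If $-\infty<\sigma(\ta)<\sigma(\tb)$, then $\sigma(\tg)$ lies strictly between these numbers. If $-\infty=\sigma(\ta)<\sigma(\tb)$, then $h(\ta)=0$ and $g(\ta)\le0$, so $-\infty<\sigma(\tg)\le\sigma(\tb)$. A tie is broken correctly, because $\ta\prec_0\tb$ implies $\tg\prec_0\tb$.
\end{proof}

Put $K_0=K\cap\Delta_0$. Fix $v\in X_*\otimes\BR$ with $\langle v,\alpha\rangle=0$ for $\alpha\in K_0$ and $\langle v,\alpha\rangle=1$ for $\alpha\in\Delta_0\setminus K_0$. For the rest of the paper, let
\[
f(\alpha,k)=\langle v,\alpha\rangle .
\]
The positive affine roots with $f<0$ are those in $(\Phi^-\setminus\Phi_{K_0})\times\BZ_{\ge1}$. So the next definition agrees with \cite[Definition 2.3]{HSY}.

\begin{definition}
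The roots in $\Phi_K^+\cup\{f<0\}$ are \emph{of type I}. The other positive affine roots are \emph{of type II}.
\end{definition}

Since $f\le0$ on $K$, Lemma \ref{lem:order} gives a reflection order in which $\Phi_K^+$ and the set of type I roots are both initial segments. We call any reflection order with these two properties \emph{adapted}.

\subsection{Labeling on the augmented edges}
Fix an adapted reflection order. Take symbols $\eta_a$ for $a\in W^{J,K}$, ordered by any linear extension of the Bruhat order on $W^{J,K}$, and place them after the type I roots and before the type II roots. Define
\[
\hat\eta(x\gtrdot xs_{\ta})=\ta,\qquad\hat\eta(\hat1\gtrdot t^{a(\mu)})=\eta_a .
\]
This labels every edge, since edges of $\tW^K$ are edges of $\tW$ (see Lemma \ref{lem:parabolic}).

\begin{theorem}\label{thm:main}
The labeling $\hat\eta$ of $\widehat{\Adm(\mu)^K}$ is a dual EL-labeling. The same holds for its restriction to
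\[
P_C=\{w\in\tW^K\mid w\le t^{a(\mu)}\text{ for some }a\in C\}\sqcup\{\hat1\},
\]
for every subset $C$ of $W^{J,K}$ that is closed downwards in the Bruhat order on $W^{J,K}$.
\end{theorem}

In particular, $C$ may be any initial segment of the chosen linear extension, which is the case stated in \cite[Theorem 2.5]{HSY}.

\begin{example}
Take $\mathrm{SL}_2$, with $\mu=\alpha^\vee$ and $K=\emptyset$. Then $t^{\mu}=s_0s_1$ and $t^{-\mu}=s_1s_0$, and the labels that occur are
\[
(-\alpha,1)\prec(-\alpha,2)\prec\eta_1\prec\eta_{s_1}\prec(\alpha,1)\prec(\alpha,0).
\]
The two edges going down from $s_1s_0$ carry the first two labels, and those going down from $s_0s_1$ carry the last two. So an increasing chain from $\hat1$ to any $w\ne s_1s_0$ passes through $s_0s_1$. For $w=1$ it is $\hat1\gtrdot s_0s_1\gtrdot s_1\gtrdot1$.
\end{example}

\section{Cosets and Bruhat order on $\tW$}\label{sec:3}

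\subsection{Descent in a coset}
The following proposition is the key step.

\begin{proposition}\label{prop:descent}
Let $w\le x$ in $\tW$ and $u=\min(wW_0)$. If $f\ge0$ on $E(w,x)$, then $f\ge0$ on $E(u,x)$.
\end{proposition}

\begin{proof}
By induction on $\ell(w)$, it suffices to show that $f\ge0$ on $E(ws_\alpha,x)$ whenever $\alpha\in\Delta_0$ and $ws_\alpha<w$. Since $f(\alpha)\ge0$, we may apply Lemma \ref{lem:order} with $L=\{\alpha\}$ and $g=-f$. Reversing the result, we get a reflection order in which $\alpha$ is the largest root and $\{f\ge0\}$ is a final segment.

For this order, take the increasing chain of $[w,x]$ and append the edge $w\gtrdot ws_\alpha$. The new label is $\alpha$, so we obtain the increasing chain of $[ws_\alpha,x]$. Its first label belongs to $E(w,x)\cup\{\alpha\}$, hence to $\{f\ge0\}$. By \eqref{eq:first}, this label is the least element of $E(ws_\alpha,x)$. Therefore $E(ws_\alpha,x)\subseteq\{f\ge0\}$.
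\end{proof}

\subsection{Three standard lemmas}
The remaining facts we need are known. We include their proofs.

\begin{lemma}[cf.\ \cite{De87}]\label{lem:Deodhar}
Let $u,y\in\tW$, with $y$ minimal in $W_0y$. There is $c\in\tW$ such that
\[
u\le zy\iff c\le z\qquad\text{for all }z\in W_0.
\]
\end{lemma}

\begin{proof}
We use induction on $\ell(y)$. If $\ell(y)=0$, take $c=uy^{-1}$. Otherwise choose a simple reflection $s$ with $ys<y$. For $z\in W_0$ we have $\ell(zy)=\ell(z)+\ell(y)$, and hence $\ell(zys)=\ell(z)+\ell(ys)=\ell(zy)-1$. Thus $ys$ is minimal in $W_0ys$. By (B2), $u\le zy$ if and only if $\min(u,us)\le zys$. Now apply the induction hypothesis to $\min(u,us)$ and $ys$.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $w\le x$ and $L\subseteq\Delta_\aff$. If $E(w,x)\subseteq\Phi_L^+$, then $x\in wW_L$.
\end{lemma}

\begin{proof}
We may assume $w<x$. Apply Lemma \ref{lem:order} with $g=0$ and reverse the order, so that $\Phi_L^+$ is a final segment. The first label of the increasing chain of $[w,x]$ lies in $\Phi_L^+$, and hence so do all its labels.
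\end{proof}

\begin{lemma}[cf.\ \cite{Dy93}]\label{lem:parabolic}
Let $w\le x$ be elements of $\tW^K$. For an adapted reflection order, the increasing chain of $[w,x]$ lies in $\tW^K$. Consequently, edges of $\tW^K$ are edges of $\tW$, and the root labels form a dual EL-labeling of $[w,x]\cap\tW^K$.
\end{lemma}

\begin{proof}
Let $x=x_0\gtrdot\dots\gtrdot x_r=w$ be the increasing chain, and suppose that $x_i$ is its first term outside $\tW^K$. Then $0<i<r$. By \eqref{eq:first} and \eqref{eq:K} for $[w,x_i]$, the label of $x_i\gtrdot x_{i+1}$ lies in the initial segment $\Phi_K^+$. The preceding label then lies in $\Phi_K^+$ too. So $x_i\in x_{i-1}W_K$, contradicting the minimality of $x_{i-1}$ in this coset.

Applying this to an edge of $\tW^K$ shows that it is an edge of $\tW$. The maximal chains of $[w,x]\cap\tW^K$ are therefore maximal chains of $[w,x]$, and they include the increasing one. The last assertion now follows from Proposition \ref{prop:Dyer}.
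\end{proof}

\section{Proof of dual EL-shellability}\label{sec:4}

\subsection{Overview of the proof strategy}
Fix $w\in\Adm(\mu)^K$ and put
\[
\Sigma_w^{J,K}=\{a\in W^{J,K}\mid w\le t^{a(\mu)}\}.
\]
Call $a\in\Sigma_w^{J,K}$ \emph{good} if all roots in $E(w,t^{a(\mu)})$ are of type II. We show that a good element exists, and that any good element is the least element of $\Sigma_w^{J,K}$. The theorem then follows, because good elements correspond to increasing chains in $[w,\hat1]$.

\subsection{Existence of a good element}
We use the familiar fact that an element covered by one translation is also covered by a conjugate translation; compare \cite[\S8]{Ha05} and \cite[Proposition 3.14]{HSY}. Its one-line proof is included below.

\begin{lemma}\label{lem:exist}
The set $\Sigma_w^{J,K}$ contains a good element.
\end{lemma}

\begin{proof}
Let $w_{K_0}$ be the longest element of $W_{K_0}$, let $\xi=w_{K_0}(\rho)$, and let
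\[
\Psi=\{\alpha\in\Phi\mid\langle\alpha^\vee,\xi\rangle<0\}=w_{K_0}(\Phi^-)=\Phi_{K_0}^+\cup(\Phi^-\setminus\Phi_{K_0}).
\]
If $(-\theta,1)\in K$, then $\theta\notin\Phi_{K_0}$ because $K$ is spherical. So the linear parts of the elements of $K$ lie in $\Psi$. Since $\Psi$ is a positive system, the same holds for $\Phi_K^+$. Hence every type I root has its linear part in $\Psi$.

Among all $a\in W^J$ with $w\le t^{a(\mu)}$, choose one for which $\langle a(\mu),\xi\rangle$ is maximal, and put $\lambda=a(\mu)$. Let $\ta=(\alpha,k)\in E(w,t^\lambda)$. The root $t^\lambda(\ta)=(\alpha,k-\langle\lambda,\alpha\rangle)$ is negative, so $\langle\lambda,\alpha\rangle>0$. The element $t^{s_\alpha(\lambda)}=s_{\ta}\cdot t^\lambda s_{\ta}$ has the same length as $t^\lambda$, so (B1) gives $t^{s_\alpha(\lambda)}>t^\lambda s_{\ta}\ge w$. By the choice of $a$,
\[
0\le\langle\lambda-s_\alpha(\lambda),\xi\rangle=\langle\lambda,\alpha\rangle\langle\alpha^\vee,\xi\rangle .
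\]
Thus $\alpha\notin\Psi$, and $\ta$ is of type II. In particular $E(w,t^\lambda)\cap K=\emptyset$, so $t^\lambda\in\tW^K$ by \eqref{eq:K}. Therefore $a$ lies in $\Sigma_w^{J,K}$ and is good.
\end{proof}

\subsection{Uniqueness of the good element}

\begin{proposition}\label{prop:least}
If $a\in\Sigma_w^{J,K}$ is good, then $a\le a'$ for every $a'\in\Sigma_w^{J,K}$.
\end{proposition}

\begin{proof}
Put $\lambda=a(\mu)$ and $u=\min(wW_0)$. As $f\ge0$ on type II roots, Proposition \ref{prop:descent} gives
\begin{equation}\label{eq:pos}
f\ge0\quad\text{on }E(u,t^\lambda).
\end{equation}
Write $t^\lambda=ay$ with $y=t^\mu a^{-1}$. For $\alpha\in\Delta_0$, the root $y^{-1}(\alpha)=(a(\alpha),\langle\mu,\alpha\rangle)$ is positive: either $\langle\mu,\alpha\rangle\ge1$, or $\alpha\in J$ and $a(\alpha)\in\Phi^+$. So $y$ is minimal in $W_0y$, and Lemma \ref{lem:Deodhar} provides $c$ with
\begin{equation}\label{eq:c}
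u\le zy\iff c\le z\qquad(z\in W_0).
\end{equation}
Since $u\le w\le ay$, we have $c\le a$. In particular $c\in W_0$.

\smallskip
\textbf{Step 1: $a\in W_{K_0}c$.}
Let $\alpha\in E(c^{-1},a^{-1})$, so that $\alpha\in\Phi^+$ and $c\le s_\alpha a\lessdot a$. By \eqref{eq:c} and (B3),
\[
u\le s_\alpha ay=s_\alpha t^\lambda\lessdot t^\lambda .
\]
The label of this edge is $-t^{-\lambda}(\alpha)$, which has linear part $-\alpha$. So \eqref{eq:pos} gives $\langle v,\alpha\rangle\le0$, which for a positive root means $\alpha\in\Phi_{K_0}^+$. By Lemma \ref{lem:coset}, $a^{-1}\in c^{-1}W_{K_0}$, as claimed.

\smallskip
\textbf{Step 2: $c\le b$, where $b$ is the longest element of $a'W_J$.}
We have $w\le t^{b(\mu)}$ and $by=t^{b(\mu)}ba^{-1}\in t^{b(\mu)}W_0$. By (B3), $u\le\min(t^{b(\mu)}W_0)\le by$. Now apply \eqref{eq:c}.

\smallskip
\textbf{Step 3: $a\le a'$.}
Let $\alpha\in K_0$. Since $t^{b(\mu)}\in\tW^K$, the root $t^{b(\mu)}(\alpha)=(\alpha,-\langle\mu,b^{-1}(\alpha)\rangle)$ is positive. Hence $b^{-1}(\alpha)\in\Phi^-\cup\Phi_J^+$. As $b(\Phi_J^+)\subseteq\Phi^-$, we must have $b^{-1}(\alpha)\in\Phi^-$, that is, $s_\alpha b<b$. By (B2), the interval $[1,b]$ is therefore stable under left multiplication by $W_{K_0}$. It contains $c$ by Step 2, so it contains $a$ by Step 1. Finally, (B3) gives $a=\min(aW_J)\le\min(bW_J)=a'$.
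\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:exist}, $\widehat{\Adm(\mu)^K}=P_C$ for $C=W^{J,K}$. So it suffices to treat $P_C$, and we may assume $C\ne\emptyset$. This poset has least element $\tau$, and $\hat1$ covers exactly the elements $t^{a(\mu)}$ with $a\in C$, which have equal length. By Lemma \ref{lem:parabolic}, $P_C$ is graded, and the intervals not containing $\hat1$ satisfy the dual EL-condition.

Let $w\in P_C\setminus\{\hat1\}$. A maximal chain of $[w,\hat1]$ consists of an edge $\hat1\gtrdot t^{a(\mu)}$ with $a\in C\cap\Sigma_w^{J,K}$, followed by a maximal chain of $[w,t^{a(\mu)}]\cap\tW^K$. By Lemma \ref{lem:parabolic}, exactly one choice of the second part is increasing, namely the increasing chain of $[w,t^{a(\mu)}]$. For this choice, the whole chain is increasing if and only if the label following $\eta_a$, if there is one, is of type II. By \eqref{eq:first}, that label is $\min E(w,t^{a(\mu)})$. The type II roots form a final segment, so the condition says precisely that $a$ is good.

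By Lemma \ref{lem:exist} and Proposition \ref{prop:least}, there is exactly one good element $a$, and it is the least element of $\Sigma_w^{J,K}$. It belongs to $C$, because $C$ meets $\Sigma_w^{J,K}$ and is closed downwards. Thus $[w,\hat1]$ has exactly one increasing maximal chain. Its first label $\eta_a$ is smaller than that of any other top edge of $[w,\hat1]$, and the rest of the chain is lexicographically first in $[w,t^{a(\mu)}]$. Hence it is lexicographically first in $[w,\hat1]$. \qed

\section{Cohen--Macaulayness of Local Models}\label{sec:5}

The passage from shellability to geometry is carried out in \cite[\S1.2 and \S5]{HSY}, and we do not change it. Dual EL-shellability implies that $\Adm(\mu)^K$ is $\langle\mu,2\rho\rangle$-Cohen--Macaulay in the sense of \cite[Definition 4.23]{Go01}. Seminormalized Schubert varieties are Cohen--Macaulay \cite[Theorem 4.1]{FHLR}, and G\"ortz's gluing criterion \cite[Proposition 4.24]{Go01} is then applied to their union. This deduction depends on Sections 2--4 of \cite{HSY} only through the shellability theorem, so the proof given here can be substituted for those sections.

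\end{document}
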